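# Hyperbolicity of the regularized Grad system from a truncated exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Fan and Li proved that their regularization of Grad's moment system is rotation invariant and globally hyperbolic, with characteristic speeds given by zeros of Hermite polynomials. We give a short elementary proof of the whole theorem, in every dimension and at every order. We read the state vector as a polynomial, so that a rotation is a change of variables. Before truncation, the eigenvalue problem is a scalar first-order differential equation, solved by the Hermite generating function. Such a solution survives truncation when its first discarded term vanishes. This one observation gives diagonalizability, the speeds, their multiplicities and the eigenvectors.

## 1. The theorem

Fix $D\ge1$ and $M\ge3$. The unknowns are the density $\rho$, the velocity $u\in\mathbb R^D$, the temperature $\theta$, and real coefficients $f_\alpha$ for $\alpha\in\mathbb N^D$ with $|\alpha|\le M$. They satisfy
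$$
f_0=\rho,\qquad f_{e_j}=0,\qquad \sum_d f_{2e_d}=0. \tag{1}
$$
Sums over $d$ and $j$ run from $1$ to $D$. A coefficient is zero if its index has a negative entry or has order greater than $M$. Put $\varepsilon_\alpha=1-\delta_{|\alpha|,M}$.

The regularized Grad system [1, eq. (4.5)] consists of the following equations, for $|\alpha|\le M$:
$$
\begin{aligned}
&\partial_t f_\alpha+\sum_d(\partial_tu_d)f_{\alpha-e_d}+\tfrac12(\partial_t\theta)\sum_d f_{\alpha-2e_d}\\
&+\sum_j\Big(\theta\,\partial_{x_j}f_{\alpha-e_j}+u_j\,\partial_{x_j}f_\alpha+\varepsilon_\alpha(\alpha_j+1)\,\partial_{x_j}f_{\alpha+e_j}\Big)\\
&+\sum_{j,d}(\partial_{x_j}u_d)\Big(\theta f_{\alpha-e_d-e_j}+u_jf_{\alpha-e_d}+\varepsilon_\alpha(\alpha_j+1)f_{\alpha-e_d+e_j}\Big)\\
&+\tfrac12\sum_{j,d}(\partial_{x_j}\theta)\Big(\theta f_{\alpha-2e_d-e_j}+u_jf_{\alpha-2e_d}+\varepsilon_\alpha(\alpha_j+1)f_{\alpha-2e_d+e_j}\Big)=0 .
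\end{aligned}\tag{2}
$$

The state vector $w=(w_\alpha)_{|\alpha|\le M}$ used in [1] is
$$
w_{e_i}=u_i,\qquad w_{2e_i}=f_{2e_i}+\tfrac12\rho\theta,\qquad w_\alpha=f_\alpha\ \text{ for all other }\alpha. \tag{3}
$$
It is *admissible* if $\rho>0$ and $\theta>0$. Solving (2) for $\partial_tw$, which Step 1 below shows is possible, gives
$$
\partial_tw+\sum_j\hat M_j(w)\,\partial_{x_j}w=0 .
$$
Write $A(w,n)=\sum_jn_j\hat M_j(w)$ and $\hat A_M=\hat M_1$.

The Hermite polynomials are given by
$$
e^{cs-s^2/2}=\sum_{m\ge0}\mathit{He}_m(c)\,\frac{s^m}{m!}. \tag{4}
$$
The only other fact we need about them is that $\mathit{He}_m$ has $m$ distinct real zeros $C_{1,m}<\dots<C_{m,m}$. This is classical. Taylor's formula for $e^{c^2/2}e^{-(c-s)^2/2}$ gives $\mathit{He}_m(c)=(-1)^me^{c^2/2}\frac{d^m}{dc^m}e^{-c^2/2}$. The zeros then come from Rolle's theorem by induction, because every derivative of $e^{-c^2/2}$ vanishes at $\pm\infty$.

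Let $B=\{\beta\in\mathbb N^D:\beta_1=0,\ |\beta|\le M\}$.

**Theorem** (Cai–Fan–Li). *For each unit vector $n\in\mathbb R^D$ there is an invertible matrix $R$, independent of $w$, such that the following hold for every admissible $w$.*

*(a) The state $Rw$ is admissible, and $A(w,n)=R^{-1}\hat A_M(Rw)\,R$.*

*(b) The matrix $A(w,n)$ is diagonalizable over $\mathbb R$. Its eigenvalues, listed with multiplicity, are*
$$
u\cdot n+C_{i,m}\sqrt\theta\qquad(\beta\in B,\quad m=M+1-|\beta|,\quad 1\le i\le m).
$$

For $D\ge2$, each $m\in\{1,\dots,M+1\}$ arises from $\binom{M+D-1-m}{D-2}$ indices $\beta$. For $D=1$, only $m=M+1$ arises. The statement therefore contains the main theorem of [1] (Theorem 3 there), together with Theorem 1 and the characteristic polynomial of Theorem 2.

## 2. Earlier proofs and what is new

The moment method is due to Grad [7]. The case $D=1$ of the theorem was proved in [2]. The general proof in [1] uses nine lemmas. Three of them verify and count eigenvectors of the full coefficient matrix, and six establish the rotation identity by multi-index combinatorics.

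The simplest earlier proof of hyperbolicity that I know is by symmetrization. Cai, Fan and Li [3] observed that the system factors as
$$
\mathbf D\,\partial_tw+\sum_j\mathbf M_j\mathbf D\,\partial_{x_j}w=0 .
$$
Fan, Koellermeier, Li, Li and Torrilhon [4] interpreted this through orthogonal projection in a weighted $L^2$ space. One checks that $\mathbf D$ is invertible, normalizes the Hermite basis to make the $\mathbf M_j$ symmetric, and applies the spectral theorem. Concise accounts are in [5, §§3–4] and [6, §2.1].

That argument is short, and it also gives a symmetrizer, which is not part of the theorem. However, symmetry gives neither (a) nor the eigenvalues in (b). Rotation invariance is a separate property, obtained in the framework of [4] for invariant subspaces of the weighted space. The speeds require a further spectral calculation with tridiagonal matrices. The survey [6] describes the alternative of exhibiting eigenvectors as "complicated and tedious".

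The proof below keeps the factorization of [3], which is a regrouping of (2) and is rederived in Step 1. It replaces the rest by two arguments that, to my knowledge, are new for this theorem.

1. **Rotation is a substitution.** The state vector (3) and the equations (2) are written in the same space of polynomials. Then $R$ is $q(z)\mapsto q(Q^{\mathsf T}z)$, and (a) follows from the invariance of the dot product.
2. **Eigenvectors are truncated exponentials.** Differentiating one exponential proves all of (b) and gives an explicit eigenbasis.

| Conclusion | Original proof [1] | Symmetrization [3–6] | This paper |
|---|---|---|---|
| Rotation identity | Lemmas 4–9 | invariance of the projection framework | substitution |
| Diagonalizability | Lemmas 1–2 | normalization and the spectral theorem | identity (10) |
| Speeds and multiplicities | Lemmas 1–3 | a further calculation | the same identity |
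| Eigenvectors | Lemmas 1–2 | a further calculation | the same identity |

The proof uses no integrals, Hermite orthogonality, three-term recurrence, determinants or spectral theorem.

Representing Hermite coefficients by a polynomial is the classical Bargmann–Fock device [8]. Karlin [9, 10] has recently used Fock representations for other kinetic problems, and [10] reads off the rotational covariance of a collision kernel from scalar products. The numbers $\mathit{He}_k(c)/k!$ already occur in the eigenvector formulas of [1].

## 3. Proof of the theorem

Let $P$ be the space of real polynomials of degree at most $M$ in $z=(z_1,\dots,z_D)$. For a power series $E$, let $[E]\in P$ be the sum of its terms of degree at most $M$. The operators $\nabla$ and $\Delta$ act on $z$.

### Step 1. The system in polynomial form

Identify $w$ with $\sum w_\alpha z^\alpha\in P$, and put $F=\sum f_\alpha z^\alpha$. Then (3) and (1) say
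$$
w=F+u\cdot z+\tfrac12\rho\theta|z|^2,\qquad F(0)=\rho,\quad\nabla F(0)=0,\quad\Delta F(0)=0. \tag{5}
$$
Hence
$$
\rho=w(0),\qquad u=\nabla w(0),\qquad D\rho\theta=\Delta w(0). \tag{6}
$$
So $\rho,u,\theta,F$ are smooth functions of the admissible state $w$. A dot denotes their derivative at $w$ in a direction $\dot w\in P$. Define two linear maps of $P$ to itself:
$$
T_w\dot w=\Big[\dot F+\big(\dot u\cdot z+\tfrac12\dot\theta|z|^2\big)F\Big],
\qquad
X_{w,n}\,q=\Big[n\cdot(u+\theta z+\nabla)\,q\Big]. \tag{7}
$$

For $|\alpha|\le M$ and $s\in\{t,x_1,\dots,x_D\}$, the coefficient of $z^\alpha$ in $T_w\partial_sw$ is
$$
\partial_sf_\alpha+\sum_d(\partial_su_d)f_{\alpha-e_d}+\tfrac12(\partial_s\theta)\sum_df_{\alpha-2e_d}.
$$
The coefficient of $z^\alpha$ in $X_{w,e_j}q$ is
$$
\theta q_{\alpha-e_j}+u_jq_\alpha+\varepsilon_\alpha(\alpha_j+1)q_{\alpha+e_j}.
$$
The first expression with $s=t$ is the first line of (2). Substituting the first expression with $s=x_j$ into the second, and summing over $j$, gives the other three lines. Thus (2) is
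$$
T_w\partial_tw+\sum_jX_{w,e_j}T_w\partial_{x_j}w=0 .
$$

Next we show that $T_w$ is invertible. Let $q=T_w\dot w$. Since $F=\rho+O(|z|^2)$,
$$
q=\dot F+\rho\big(\dot u\cdot z+\tfrac12\dot\theta|z|^2\big)+O(|z|^3).
$$
By (5), $\dot F(0)=\dot\rho$, $\nabla\dot F(0)=0$ and $\Delta\dot F(0)=0$. Therefore
$$
q(0)=\dot\rho,\qquad\nabla q(0)=\rho\dot u,\qquad\Delta q(0)=D\rho\dot\theta. \tag{8}
$$
If $q=0$, then $\dot\rho,\dot u,\dot\theta$ vanish by (8). Then $\dot F=0$ by (7), and $\dot w=0$ by (5). So $T_w$ is invertible, and
$$
A(w,n)=T_w^{-1}X_{w,n}T_w. \tag{9}
$$

### Step 2. Rotation

Choose an orthogonal matrix $Q$ with $Qn=e_1$, and set $(Rq)(z)=q(Q^{\mathsf T}z)$. This substitution is invertible, respects products, and commutes with truncation and with $\Delta$. For $a\in\mathbb R^D$ it satisfies
$$
R|z|^2=|z|^2,\qquad R(a\cdot z)=(Qa)\cdot z,\qquad R(a\cdot\nabla q)=(Qa)\cdot\nabla(Rq).
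$$
By (6) and (5), the state $Rw$ has data $(\rho,Qu,\theta,RF)$, so it is admissible. Differentiating, the direction $R\dot w$ at $Rw$ has data $(\dot\rho,Q\dot u,\dot\theta,R\dot F)$. Applying $R$ to the two formulas in (7) therefore gives
$$
RT_w=T_{Rw}R,\qquad RX_{w,n}=X_{Rw,e_1}R .
$$
By (9), $R\,A(w,n)=A(Rw,e_1)\,R$. This proves (a).

### Step 3. Diagonalization

The state $Rw$ has temperature $\theta$ and first velocity component $Qu\cdot Qn=u\cdot n$. By (a) and (9), it therefore suffices to prove (b) for $X=X_{w,e_1}$. Here
$$
Xq=[Lq],\qquad L=u_1+\theta z_1+\partial_{z_1}.
$$

For $\beta\in B$ and $c\in\mathbb R$, put
$$
E_{\beta,c}=z^\beta\exp\!\big(c\sqrt\theta\,z_1-\tfrac12\theta z_1^2\big).
$$
Since $z^\beta$ does not involve $z_1$, differentiation gives
$$
LE_{\beta,c}=(u_1+c\sqrt\theta)\,E_{\beta,c}. \tag{10}
$$

Let $m=M+1-|\beta|$. By (4), the part of $E_{\beta,c}$ of degree $M+1$ is
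$$
\mathit{He}_m(c)\,z^\beta(\sqrt\theta\,z_1)^m/m!.
$$
**Take $c$ to be a zero of $\mathit{He}_m$.** Then $E_{\beta,c}-[E_{\beta,c}]$ has only terms of degree at least $M+2$. The operator $L$ lowers degrees by at most one, so
$$
X[E_{\beta,c}]=[LE_{\beta,c}]=(u_1+c\sqrt\theta)\,[E_{\beta,c}].
$$
Moreover $[E_{\beta,c}]\ne0$, because its lowest term is $z^\beta$.

For fixed $\beta$, the $m$ zeros of $\mathit{He}_m$ thus give $m$ eigenvectors with distinct eigenvalues. They lie in the $m$-dimensional space
$$
P_\beta=\operatorname{span}\{z^\beta,\ z^\beta z_1,\ \dots,\ z^\beta z_1^{m-1}\},
$$
so they form a basis of it. Since $P=\bigoplus_{\beta\in B}P_\beta$, we have a real eigenbasis of $P$ with exactly the eigenvalues listed in (b). ∎

## 4. A by-product: the type of each characteristic field

The explicit eigenbasis also gives the classification in [1, Theorem 4]. As in that paper, a characteristic field means an eigenvalue together with a chosen eigenvector, since eigenvalues may be multiple.

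**Corollary.** *Let $\beta$ range over $B$ and $c$ over the zeros of $\mathit{He}_{M+1-|\beta|}$. The vectors $r_{\beta,c}=T_w^{-1}[E_{\beta,c}]$ form an eigenbasis of $\hat A_M(w)$ that depends smoothly on $w$. The eigenvalue $\lambda=u_1+c\sqrt\theta$ satisfies*
$$
\nabla_w\lambda\cdot r_{\beta,c}=
\begin{cases}
\dfrac{c\sqrt\theta\,(c^2+2D-1)}{2D\rho},&\beta=0,\\[2ex]
\dfrac{c}{D\rho\sqrt\theta},&\beta\in\{2e_2,\dots,2e_D\},\\[2ex]
0,&\text{otherwise.}
\end{cases}
$$
*Hence the field is genuinely nonlinear if $c\ne0$ and $\beta\in\{0,2e_2,\dots,2e_D\}$. In all other cases it is linearly degenerate.*

*Proof.* The first assertion follows from (9) and Step 3. Write $E=E_{\beta,c}$ and take $\dot w=r_{\beta,c}$. By (8),
$$
\dot\lambda=\dot u_1+\frac{c\,\dot\theta}{2\sqrt\theta}
=\frac{\partial_{z_1}E(0)}{\rho}+\frac{c\,\Delta E(0)}{2D\rho\sqrt\theta}.
$$
The pair $(\partial_{z_1}E(0),\Delta E(0))$ equals $(c\sqrt\theta,(c^2-1)\theta)$ if $\beta=0$. It equals $(0,2)$ if $\beta=2e_k$ with $k\ge2$, and $(0,0)$ otherwise. ∎

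## Appendix. The two descriptions of the system in [1]

Besides (2), the paper [1] describes the matrices $\hat M_j$ in a second way: solve Grad's system for $\partial_tw$, and then subtract a correction from the rows with $|\alpha|=M$. For completeness we check that the two descriptions agree.

Grad's system is (2) with every $\varepsilon_\alpha$ replaced by $1$. In the notation of Step 1 it is
$$
T_w\partial_tw+\sum_jX_{w,e_j}T_w\partial_{x_j}w+K=0,
$$
where the correction is
$$
K=\sum_{|\alpha|=M}z^\alpha\sum_{j,d}(\alpha_j+1)\Big(f_{\alpha-e_d+e_j}\,\partial_{x_j}u_d+\tfrac12f_{\alpha-2e_d+e_j}\,\partial_{x_j}\theta\Big).
$$
The polynomial $K$ is homogeneous of degree $M\ge3$. By (6) and (5), the direction $\dot w=K$ has $\dot\rho=0$, $\dot u=0$, $\dot\theta=0$ and $\dot F=K$. Hence $T_wK=K$, and Grad's system solved for $\partial_tw$ is
$$
\partial_tw+\sum_j\hat M_j\,\partial_{x_j}w+K=0 .
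$$
Subtracting $K$ gives the matrices used above.

Definition 1 in the arXiv text of [1] omits the factor $\alpha_j+1$ from the correction. This is a misprint. The factor is present in equation (4.5) of that paper, in its one-dimensional formula in §2.2, and in the later statement of the system in [5].
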